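\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rk}{\begin{remark}\rm}{\end{remark}}

\newcommand{\A}{{\mathsf A}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Riesz and Szeg\H o factorizations\\
for noncommutative Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Riesz and Szeg\H o factorization theorems of Bekjan and Xu for the Hardy spaces $H^p(\A)$, $0<p\le\infty$, of a finite subdiagonal algebra, together with the contractivity of the conditional expectation for $p<1$. The main tool is an estimate for bounded operators: along commuting weights, the unitary in Arveson's factorization depends uniformly continuously on the logarithm of the weight. The factorizations then follow by truncation, for all indices at once.
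\end{abstract}


\section{Introduction}

The subject of this note is the factorization theory of Arveson's noncommutative Hardy spaces \cite{arv}. Throughout, $\M$ is a von Neumann algebra with a normal faithful tracial state $\tau$, and $\Phi$ is the $\tau$-preserving conditional expectation onto a von Neumann subalgebra $\D$. We fix a {\it finite subdiagonal algebra} $\A$ with diagonal $\D$, that is, a w*-closed subalgebra of $\M$ such that
\begin{enumerate}[i)]
\item $\A\cap\A^*=\D$, where $\A^*$ is the set of adjoints of $\A$;
\item the restriction of $\Phi$ to $\A$ is a homomorphism;
\item the w*-closure of $\A+\A^*$ is $\M$.
\end{enumerate}
Write $\A_0$ for the ideal $\A\cap\ker\Phi$ of $\A$. Exel's maximality theorem \cite{exel}, combined with \cite{arv}, says that
\begin{equation}\label{max}
 \A=\{x\in\M\;:\;\tau(xa)=0\ \mbox{ for all } a\in\A_0\}.
\end{equation}
This is the only result on subdiagonal algebras that we take without proof.

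For $S\subset L^p(\M)$, let $[S]_p$ be its closure (its w*-closure if $p=\infty$). Put $H^p(\A)=[\A]_p$ and $H^p_0(\A)=[\A_0]_p$. An operator $h\in H^p(\A)$ is {\it left outer} if $[h\A]_p=H^p(\A)$, and {\it outer} if in addition $[\A h]_p=H^p(\A)$. The Fuglede--Kadison determinant of $x\in L^p(\M)$ is $\Delta(x)=\exp\tau(\log|x|)$.

Two factorization theorems are at the center of the theory. The Szeg\H o factorization writes any $w\in L^p(\M)$ with $\Delta(w)>0$ as $w=uh$, with $u$ unitary and $h\in H^p(\A)$ outer; moreover $h^{-1}\in H^q(\A)$ whenever $w^{-1}\in L^q(\M)$. The Riesz factorization states that $H^p(\A)=H^q(\A)\cdot H^r(\A)$ for $1/p=1/q+1/r$, with an arbitrarily small loss in the norms. The first goes back to Arveson \cite{arv} for bounded invertible $w$, and the outer factorization for $p\ge1$ is due to Blecher and Labuschagne \cite{bl}. For the second with indices at least one, see \cite{saito,mw,lab03,px}. Bekjan and Xu \cite{bx} established both for all positive indices. Their key step was to show that $\Phi$ is contractive on $H^p(\A)$ for $p<1$.

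Our aim is a simpler proof of these results, namely of Theorems 2.1, 3.1, 3.4 and 4.8 of \cite{bx}. In \cite{bx}, contractivity comes from an induction over dyadic exponents, with a Newton iteration at each step. The Szeg\H o factorization is obtained for $p=q=2$ from an orthogonal decomposition of $L^2(\M)$ and Saito's duality theorem, and is then transferred to other indices. Under the sole assumption $\Delta(w)>0$ it is deduced from \cite{bl}, which relies on noncommutative Szeg\H o formulas. None of these ingredients is needed below. Contractivity is one application of H\"older's inequality, and the rest follows from the estimate
\begin{equation}\label{key}
 \|U(w_1)-U(w_2)\|_2^2\le 8\,\|\log w_1-\log w_2\|_1 .
\end{equation}
Here $w_1,w_2$ are commuting positive invertible elements of $\M$, and $U(w)$ is the normalized unitary for which $U(w)w$ is invertible in $\A$. Applied to the truncations of an unbounded weight, \eqref{key} gives the Szeg\H o factorization. Applied to weights close to $1$, it gives $H^p(\A)\cap L^q(\M)=H^q(\A)$. The Riesz factorization is immediate from these two facts.

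Several ideas are borrowed. The closest precedent for \eqref{key} is Barclay's work \cite{barclay} on the continuity of the spectral factorization of matrix functions on the circle. There, normalized factors are compared in $L^2$ through their determinants at the origin, and weights are truncated; see \cite[Lemma 5.2]{barclay}, restated in \cite[Section 2]{ess}, and also \cite{ejl}. Those papers study factors already known to exist, whereas we use a dimension-free estimate for the unitary parts to construct them. Splitting off an Arveson factor before using H\"older's inequality is part of the induction of \cite{lab05,bx}; we split off all the factors at once. Damping approximants by outer contractions, as in Proposition~\ref{inter}, is the Hoffman--Wermer device from the theory of uniform algebras (see \cite{gam}). The choice of the Riesz factors is the usual one, as in \cite{bx}.

Section~2 treats contractivity, and Section~3 contains \eqref{key} and the two factorizations. In Section~4 we check that the Szeg\H o factor is outer on both sides. The other characterizations of outer operators in \cite{bx} and the Szeg\H o formula proved there are not considered.

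We end with some standard facts and conventions. Products and inverses are taken in the $*$-algebra of operators affiliated with $\M$. H\"older's inequality holds with constant $1$ for all positive indices, and $\|\cdot\|_p^p$ is subadditive for $p\le1$ \cite{fk}. Since $\M$ is finite, its isometries are unitary. We have $\Delta(x^*)=\Delta(x)$, and for invertible $x,y\in\M$ (see \cite{fug,arv})
\begin{equation}\label{det}
 \Delta(xy)=\Delta(x)\Delta(y),\qquad
 \Delta(x)=\lim_{p\to0}\|x\|_p=\inf_{p>0}\|x\|_p\,.
\end{equation}
On a bounded subset of $\M$, the quasi-norms $\|\cdot\|_s$, $0<s<\infty$, all define the same topology, which is stronger than the w*-topology. A bounded sequence converging in this topology is said to converge {\it boundedly}. {\it Convergence in $L^\infty(\M)$ will always mean bounded convergence.} For $0<p\le\infty$, if $c_n\to c$ boundedly and $x_n\to x$ in $L^p(\M)$, then
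\begin{equation}\label{prod}
 c_nx_n\to cx\quad\mbox{and}\quad x_nc_n\to xc\quad\mbox{in } L^p(\M),
\end{equation}
as one sees by approximating $x$ by an element of $\M$. Finally, $\M_+^{-1}$ is the set of positive invertible elements of $\M$, and $\A^{-1}$ is the group of invertible elements of the algebra $\A$.


\section{Contractivity of the conditional expectation}

We start from Arveson's factorization theorem \cite{arv}. For completeness we recall its standard proof by orthogonal projection (compare \cite[Section 3]{blsurvey}).

\begin{lem}\label{arveson}
For each $w\in\M_+^{-1}$ there is a unitary $U(w)\in\M$ such that $h=U(w)w$ belongs to $\A^{-1}$ and $\Phi(h)\in\M_+^{-1}$.
\end{lem}

\pf Choose $b\in[\A_0]_2$ so that $y=w(1+b)$ is orthogonal to the closed subspace $w[\A_0]_2$. Then $\tau(y^*ya)=0$ for $a\in\A_0$, and by taking adjoints also for $a\in\A_0^*$. Thus $y^*y-\Phi(y^*y)$ annihilates $\A+\A^*$, and so vanishes. If $w\ge\eta>0$, it follows that
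$$y^*y=\Phi(y^*y)\ge\eta^2\,\Phi(|1+b|^2)=\eta^2\big(1+\Phi(b^*b)\big)\ge\eta^2 .$$
Hence $d=|y|^{-1}\in\D$, and $v=yd$ is an isometry, so a unitary. Let $h=v^*w$. Then $h^{-1}=(1+b)d$, and for $a\in\A_0$
$$\tau(ha)=\tau(y^*w\,ad)=0,\qquad \tau(h^{-1}a)=\tau\big((1+b)da\big)=0 .$$
By \eqref{max}, $h\in\A^{-1}$. Since $\Phi(h)^{-1}=\Phi(h^{-1})=d\ge0$, we can take $U(w)=v^*$.\cqd

We fix such a unitary $U(w)$ for every $w\in\M_+^{-1}$, with $U(1)=1$.

\begin{thm}\label{contr}
For $0<p<1$ and $a\in\A$ we have $\|\Phi(a)\|_p\le\|a\|_p$. Hence $\Phi|_\A$ extends by continuity to a contractive projection of $H^p(\A)$ onto $L^p(\D)$.
\end{thm}

\pf Take an integer $n\ge1/p$ and put $w=|a|+\e$ with $\e>0$. Let $h_j=U(w^{j/n})w^{j/n}$ for $0\le j<n$, and $h_n=a$. Then
$$a=a_n\cdots a_1,\qquad\mbox{where}\quad a_j=h_jh_{j-1}^{-1}\in\A .$$
For $j<n$, the factor $a_j$ is $w^{1/n}$ multiplied by a unitary on each side. The same holds for $a_n$ with $|a|w^{1/n-1}\le w^{1/n}$ in place of $w^{1/n}$. So $\|a_j\|_{np}\le\|w\|_p^{1/n}$ for all $j$. As $np\ge1$, $\Phi$ is contractive on $L^{np}(\M)$, and H\"older's inequality gives
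$$\|\Phi(a)\|_p=\|\Phi(a_n)\cdots\Phi(a_1)\|_p\le\prod_{j=1}^n\|a_j\|_{np}\le\|w\|_p\,.$$
Let $\e\to0$. The extension is the identity on $L^p(\D)$ because $\D\subset\A$.\cqd

In the limit we recover Labuschagne's Jensen formula \cite{lab05}.

\begin{cor}\label{jensen}
If $h\in\A^{-1}$, then $\Delta(\Phi(h))=\Delta(h)$.
\end{cor}

\pf Letting $p\to0$ in Theorem~\ref{contr} gives $\Delta(\Phi(h))\le\Delta(h)$. The same inequality for $h^{-1}$ is the reverse one, since $\Phi(h^{-1})=\Phi(h)^{-1}$.\cqd


\section{The Szeg\H o and Riesz factorizations}

We first prove the estimate announced in the introduction.

\begin{lem}\label{stab}
If $w_1,w_2\in\M_+^{-1}$ commute, then
$$\|U(w_1)-U(w_2)\|_2^2\le8\,\|\log w_1-\log w_2\|_1\,.$$
\end{lem}

\pf Put $u_j=U(w_j)$, $h_j=u_jw_j$, $d_j=\Phi(h_j)$ and $\ell=\|\log w_1-\log w_2\|_1$. Suppose first that $w_1\le w_2$. Then $c=w_1w_2^{-1}$ is a positive contraction, and $\|1-c\|_1\le-\tau(\log c)=\ell$. Since $u_1cu_2^*=h_1h_2^{-1}$, the multiplicativity of $\Phi$, \eqref{det} and Corollary~\ref{jensen} yield
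$$\tau(u_1cu_2^*)=\tau\big(d_2^{-1/2}d_1d_2^{-1/2}\big)\ge\frac{\Delta(d_1)}{\Delta(d_2)}
=\frac{\Delta(w_1)}{\Delta(w_2)}=e^{-\ell}\ge1-\ell .$$
Therefore
$$\|u_1-u_2\|_2^2=2-2\,{\rm Re}\,\tau(u_1u_2^*)\le2-2\tau(u_1cu_2^*)+2\|1-c\|_1\le4\ell .$$
In general, compare $w_1$ and $w_2$ with $w=\max(w_1,w_2)$. The numbers $\ell_j=\|\log w-\log w_j\|_1$ add up to $\ell$, so $\|u_1-u_2\|_2^2\le2(4\ell_1+4\ell_2)=8\ell$.\cqd

Here is the Szeg\H o factorization. If $w\in L^p(\M)$ has an inverse in some $L^q(\M)$, then $\log|w|$ is integrable and $\Delta(w)>0$. So the statement contains \cite[Theorem 3.1]{bx}.

\begin{thm}\label{szego}
Let $0<p,q\le\infty$, and let $w\in L^p(\M)$ satisfy $\Delta(w)>0$. Then $w=uh$, where $u\in\M$ is unitary and $h\in H^p(\A)$ is left outer. If $w^{-1}\in L^q(\M)$, then $h^{-1}\in H^q(\A)$.
\end{thm}

\pf The hypotheses imply that $w$ is injective and $\log|w|\in L^1(\M)$. The partial isometry in the polar decomposition of $w$ is then unitary, so we may assume $w\ge0$. Consider the truncations $w_n=\min(\max(w,1/n),n)\in\M_+^{-1}$. They satisfy
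$$|\log w_n|\le|\log w|,\qquad w_n\le1+w,\qquad ww_n^{-1}\le1+w,\qquad w_n^{-1}\le1+w^{-1}.$$
All these operators are functions of $w$, so dominated convergence applies. It shows that $\log w_n\to\log w$ in $L^1(\M)$, that $w_n\to w$ and $ww_n^{-1}\to1$ in $L^p(\M)$, and that $w_n^{-1}\to w^{-1}$ in $L^q(\M)$ if $w^{-1}\in L^q(\M)$.

By Lemma~\ref{stab}, the unitaries $v_n=U(w_n)$ form a Cauchy sequence in $L^2(\M)$. Hence they converge boundedly to a unitary $v$. Put $u=v^*$, $h=vw$ and $h_n=v_nw_n\in\A^{-1}$. By \eqref{prod},
\begin{equation}\label{approx}
 h_n\to h\quad\mbox{and}\quad hh_n^{-1}=v(ww_n^{-1})v_n^*\to1\quad\mbox{in } L^p(\M).
\end{equation}
The first limit gives $h\in H^p(\A)$. The second gives $1\in[h\A]_p$, so $h$ is left outer. Finally, if $w^{-1}\in L^q(\M)$, then $h_n^{-1}=w_n^{-1}v_n^*\to h^{-1}$ in $L^q(\M)$, so $h^{-1}\in H^q(\A)$.\cqd

The same lemma lets us raise the exponent of a Hardy space.

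\begin{prop}\label{inter}
For $0<p<q\le\infty$ we have $H^p(\A)\cap L^q(\M)=H^q(\A)$, and likewise $H_0^p(\A)\cap L^q(\M)=H_0^q(\A)$.
\end{prop}

\pf Only the inclusions from left to right need proof, and we may assume $p\le1$. Let $x\in H^p(\A)\cap L^q(\M)$. Choose $a_n\in\A$ tending to $x$ in $L^p(\M)$, and $x_n\in\M$ tending to $x$ in $L^q(\M)$. Then $b_n=a_n-x_n$ is in $\M$ and $\|b_n\|_p\to0$. Set
$$w_n=1+|b_n|,\qquad e_n=w_n^{-1}U(w_n)^*\in\A .$$
Since $\|\log w_n\|_1\le\|b_n\|_p^p/p$, Lemma~\ref{stab} shows that $U(w_n)\to U(1)=1$ boundedly. The operators $1-w_n^{-1}=|b_n|w_n^{-1}$ and $b_ne_n$ are contractions of $L^p$-quasi-norm at most $\|b_n\|_p$, so they tend boundedly to $0$. Thus $e_n\to1$ boundedly, and by \eqref{prod}
$$a_ne_n=x_ne_n+b_ne_n\to x\quad\mbox{in } L^q(\M).$$
Hence $x\in H^q(\A)$. If $x\in H^p_0(\A)$, take $a_n\in\A_0$; then $a_ne_n\in\A_0$ as well.\cqd

\begin{rk}
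In \cite[Proposition 3.3]{bx} the case $q=\infty$ is derived by applying $\Phi$ to elements of $H^p(\A)\cap\M$. For $p<1$ this uses the fact that the extension in Theorem~\ref{contr} agrees on that space with the original expectation. The proof above does not use this fact, and implies it.
\end{rk}

We come to the Riesz factorization.

\begin{thm}\label{riesz}
Let $0<p,q,r\le\infty$ with $1/p=1/q+1/r$, let $x\in H^p(\A)$ and $\e>0$. Then $x=yz$ for some $y\in H^q(\A)$ and $z\in H^r(\A)$ with
$$\|x\|_p\le\|y\|_q\,\|z\|_r\le\|x\|_p+\e .$$
If $\Delta(x)>0$, one can take $\e=0$.
\end{thm}

\pf The first inequality is H\"older's. If $q$ or $r$ is infinite, take the corresponding factor to be $1$. Otherwise let $w=|x|+\delta$, where $\delta>0$ is so small that $\|w\|_p\le\|x\|_p+\e$; if $\Delta(x)>0$, take $\delta=0$. By Theorem~\ref{szego}, $w^{p/r}=uz$ with $u$ unitary and $z\in H^r(\A)$ left outer. Put $y=xw^{-p/r}u$. Then $x=yz$, and since $|x|w^{-p/r}\le w^{p/q}$,
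$$\|y\|_q\,\|z\|_r\le\|w\|_p^{p/q}\,\|w\|_p^{p/r}=\|w\|_p\,.$$
Choose $a_n\in\A$ with $za_n\to1$ in $L^r(\M)$. By H\"older's inequality, $xa_n=y(za_n)\to y$ in $L^p(\M)$. So $y\in H^p(\A)\cap L^q(\M)=H^q(\A)$.\cqd


\section{Outer factors}

The full statement of \cite[Theorem 4.8]{bx} asks for a factor that is outer on both sides. This also follows from the approximation \eqref{approx}.

\begin{thm}\label{outer}
The operator $h$ constructed in Theorem~\ref{szego} is outer.
\end{thm}

\pf We must show that $1\in[\A h]_p$. Keep the notation $h_n$, and observe that $\Delta(h_n)=\Delta(w_n)\to\Delta(h)$. Now carry out the same construction for the operator $h^*$ and the subdiagonal algebra $\A^*$, and take adjoints. We obtain a factorization $h=kg$ with $g$ unitary, and $k_m\in\A^{-1}$ such that $k_m^{-1}k\to1$ in $L^p(\M)$ and $\Delta(k_m)\to\Delta(h)$. Thus
$$k_m^{-1}h\to g\quad\mbox{in } L^p(\M),$$
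and $g\in H^p(\A)\cap\M=\A$ by Proposition~\ref{inter}. Let $s=\min(p,1)$. By \eqref{det} and Corollary~\ref{jensen},
$$\|\Phi(k_m^{-1}h_n)\|_s\ge\Delta\big(\Phi(k_m^{-1}h_n)\big)=\Delta(h_n)/\Delta(k_m).$$
Let $n\to\infty$ and then $m\to\infty$. As $\Phi$ is continuous on $H^s(\A)$, we get $\|\Phi(g)\|_s\ge1$. But $\Phi(g)$ is a contraction, so $|\Phi(g)|=1$ and
$$\|g-\Phi(g)\|_2^2=\|g\|_2^2-\|\Phi(g)\|_2^2=0 .$$
Hence $g\in\D$. It follows that $g^*k_m^{-1}\in\A$, and $g^*k_m^{-1}h\to1$ in $L^p(\M)$.\cqd

We conclude with the inner-outer factorization \cite[Corollary 4.9]{bx}.

\begin{cor}
If $0<p\le\infty$, $x\in H^p(\A)$ and $\Delta(x)>0$, then $x=uh$ with $u$ a unitary belonging to $\A$ and $h\in H^p(\A)$ outer.
\end{cor}

\pf Write $x=uh$ as in Theorems \ref{szego} and \ref{outer}. By \eqref{approx}, $xh_n^{-1}\to u$ in $L^p(\M)$, so $u\in H^p(\A)\cap\M=\A$.\cqd


\end{document}
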